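# Closure of the thermodynamic Lagrangian 1-form: a sharp quantitative theory for stable equations of state

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the closure relation $d\mathcal L=0$ of the thermodynamic Lagrangian 1-form for all stable (monotone) equations of state, with any number of conjugate pairs and with phase transitions allowed. A recently proposed 1-form for the ideal gas is shown not to be closed, and is replaced by one whose closure is equivalent to Maxwell's relations. We then prove that approximate closure places a substance uniformly near a thermodynamic system with a convex fundamental relation. For a simple system with $d\mathcal L=f\,dS\wedge dV$, Maxwell's relations can be restored by a monotone correction with values in a convex body $K$ if and only if $\int f^2\,dS\,dV\le4|K|$. For $n$ conjugate pairs on a unit range, a correction of size $\frac n5\|d\mathcal L\|_\infty$ always exists. Both Lebesgue exponents are optimal. Approximate path-independence does not give the same conclusion, so closure is quantitatively the stronger condition.

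## 1 Introduction

Since Carathéodory [1], the existence of state functions has been understood as an integrability property of differential forms, a view developed geometrically by Hermann [2] and Mrugała [3]. Yoo-Kong [4, 5] connected it with the Lagrangian 1-forms of integrable systems [6]. The central claim of [5] is that a 1-form built from the isothermal and adiabatic flows of an ideal gas is closed on shell, and that this accounts for path-independence. Real equations of state, however, may involve several components and are singular at phase transitions. When assembled from separate thermal and caloric fits, they obey Maxwell's relations only approximately. A fundamental relation must also be convex. One is led to ask: if the Lagrangian 1-form is nearly closed, how far is the substance from a system with a convex fundamental relation?

The exact theory is well developed. Suris [7] and Caudrelier and Harland [8] related closure to the involution of Hamiltonians. Cooper and Russell [9] studied Maxwell's relations as an area condition. Rockafellar [10] characterised the subdifferentials of convex functions, and Alberti and Ambrosio [11] described the derivatives of monotone maps. For approximate closure, the results of Bourgain and Brezis [12] show that a planar field with small curl in $L^2$ is uniformly close to a gradient, but they give no convexity. Nor can convexity be restored simply by taking a Lipschitz solution of the curl equation and adding a multiple of the identity, because a bounded curl need not have a Lipschitz primitive [13].

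We first compute the on-shell derivative of the 1-form of [5]. It does not vanish, and we give a replacement valid for every smooth simple system. We then extend the closure relation across phase transitions. These two steps use standard tools. The principal results, which to our knowledge are new, are the following.

1. For two conjugate pairs, a monotone correction with values in a convex body $K$ exists exactly when $\|d\mathcal L\|_{L^2}^2\le 4|K|$ (Theorem 5.1).
2. For $n$ conjugate pairs, a bounded $d\mathcal L$ is always removed by a monotone correction of size at most $\frac n5\|d\mathcal L\|_\infty$ (Theorem 6.1).
3. Neither exponent can be lowered. Moreover, cyclic integrals that are small per unit length do not force a stable equation of state to be near a convex potential (section 7).

Section 2 treats the Hamiltonian flows of a smooth simple system, and section 3 reviews stable equations of state. Section 4 handles phase transitions. Sections 5 and 6 prove the two correction theorems, section 7 establishes their optimality, and section 8 concludes.

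## 2 Hamiltonian flows and the closure relation

Let $T(P,V)$ and $S(P,V)$ be smooth on a connected domain, with
$$J=T_PS_V-T_VS_P\neq0 .$$
Since $dT\wedge dS=J\,dP\wedge dV$, Maxwell's relations are equivalent to $J=1$. In this section the subscripts $1,2$ on $P,V,S,T$ denote derivatives with respect to two times $\xi_1,\xi_2$.

### 2.1 The defect of the earlier 1-form

The 1-form of [5] has components
$$\mathcal L_U=-PV_1+TS_1,\qquad \mathcal L_G=VP_2+\epsilon\,ST_2 .$$
It is printed with $\epsilon=1$, whereas $dG=V\,dP-S\,dT$ corresponds to $\epsilon=-1$. On shell $T_1=S_2=0$, so the product rule gives
$$\partial_1\mathcal L_G-\partial_2\mathcal L_U=(PV)_{12}+(P_2V_1-P_1V_2)+(\epsilon-1)S_1T_2 .$$
If $J=1$, the middle bracket equals $S_1T_2$. For an ideal gas $(PV)_{12}=RT_{12}=0$, and therefore
$$d(\mathcal L_U\,d\xi_1+\mathcal L_G\,d\xi_2)=\epsilon\,dS\wedge dT\ne0. \tag{2.1}$$
For either sign, the actions along the two halves of a Carnot cycle differ by the work of the cycle, up to orientation. The argument in [5] loses the bracket $P_2V_1-P_1V_2$.

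### 2.2 A closed 1-form for every simple system

Consider instead
$$\Theta=-P\,dV+T(P,V)\,d\xi_1-\big(S(P,V)-\xi_1\big)\,d\xi_2 .$$
Varying $P$ and $V$ along arbitrary curves in the $\xi$-plane gives the multi-time Hamilton equations
$$V_1=T_P,\quad P_1=-T_V,\qquad V_2=-S_P,\quad P_2=S_V. \tag{2.2}$$
In the coordinates $(S,T)$ these flows are $J\partial_S$ and $J\partial_T$. They are isothermal and adiabatic respectively, and they commute exactly when $J$ is constant. On a solution of (2.2),
$$d\Theta=(P_2V_1-P_1V_2-S_1-T_2+1)\,d\xi_1\wedge d\xi_2=(1-J)\,d\xi_1\wedge d\xi_2 .$$
Thus (2.2) has a local solution with $d\Theta=0$ through every state if and only if Maxwell's relations hold. This is a time-dependent instance of the criterion of [7, 8].

When $J=1$, a shift of origin gives $\xi_1=S$, and $\Theta$ restricts to
$$\mathcal L=T\,dS-P\,dV .$$
This form is defined whether or not $J=1$. In the coordinates $(S,V)$,
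$$d\mathcal L=(J-1)\,dP\wedge dV=f\,dS\wedge dV,\qquad f=-\frac{\partial P}{\partial S}\Big|_V-\frac{\partial T}{\partial V}\Big|_S. \tag{2.3}$$
It is $\mathcal L$ that extends to non-smooth and multi-component systems.

## 3 A short review on stable equations of state

### 3.1 Stability and the closure defect

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and convex. An equation of state is a map $y:\Omega\to\mathbb R^n$, for example
$$x=(S,V,N_1,\dots),\qquad y=(T,-P,\mu_1,\dots).$$
It is *stable* if it is monotone:
$$\big(y(x)-y(x')\big)\cdot(x-x')\ge0\qquad\text{for all }x,x'\in\Omega. \tag{3.1}$$
This assumes neither continuity nor the existence of a potential. One may equally take $x=(T,-P)$ and $y=(S,V)$, in which case first-order transitions are jumps of $y$ and the potential is $-G$.

The Lagrangian 1-form is $\mathcal L=y\cdot dx$. Its *closure defect* is the distribution
$$F=\operatorname{curl}y,\qquad F_{ij}=\partial_iy_j-\partial_jy_i,\qquad d\mathcal L=\sum_{i<j}F_{ij}\,dx_i\wedge dx_j .$$
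For $n=2$ we identify $F$ with $f=F_{12}$, as in (2.3).

Monotone maps on $\Omega$ are locally bounded and differentiable almost everywhere [11]. Mollification preserves monotonicity, and it preserves the property of taking values in a closed convex set. We write $(Dy)_{ij}=\partial_jy_i$, and $\operatorname{sym}$ for the symmetric part of a matrix.

**Lemma 3.1.**

(a) Let $b$ take values almost everywhere in a compact convex set $K$, with $\operatorname{sym}Db\ge0$ in distributions. Then $b$ has an everywhere defined monotone representative with values in $K$.

(b) Let $y$ be monotone with $\operatorname{curl}y=0$. Then there is a convex $U$ with $y(x)\in\partial U(x)$ for every $x$, and $\int_\Gamma y\cdot dx=\Delta U$ along every polygonal path $\Gamma$ in $\Omega$.

*Proof.* (a) The mollifications of $b$ are monotone and $K$-valued on convex sets exhausting $\Omega$, and they converge to $b$ almost everywhere. Take a pointwise cluster point, which exists by Tychonoff's theorem.

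(b) We have $y=\nabla U$ almost everywhere for a locally Lipschitz $U$. Fix $x$. For almost every direction $e$, the derivative of $U(x+te)$ is $y(x+te)\cdot e\ge y(x)\cdot e$ for almost every $t>0$. Integration and continuity give $U(z)\ge U(x)+y(x)\cdot(z-x)$ for all $z\in\Omega$. So $U$ is convex and $y(x)\in\partial U(x)$. On a segment, a subgradient of a convex function integrates to its increment. ∎

### 3.2 Corrections

A *correction* of a stable equation of state $y$ is a **monotone** map $b:\Omega\to\mathbb R^n$ with $\operatorname{curl}b=-\operatorname{curl}y$. By Lemma 3.1(b) there is then a convex $U$ such that
$$y+b\in\partial U,\qquad \int_\Gamma\mathcal L-\Delta U=-\int_\Gamma b\cdot dx. \tag{3.2}$$
The corrected system has a convex fundamental relation. It is also at least as stable as the original one, since adding $b$ can only increase the left side of (3.1). A uniform bound on $b$ controls both the change in the equation of state and the failure of path-independence.

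## 4 Closure across phase transitions

We write $|K|$ for the area of a planar set $K$.

**Lemma 4.1.** Let $n=2$ and let $b:\Omega\to K$ be monotone, with $K$ compact and convex. Then $\operatorname{curl}b\in L^2(\Omega)$ and $\int_\Omega(\operatorname{curl}b)^2\le4|K|$.

*Proof.* Suppose first that $b$ is smooth on a bounded convex set $D$. For $\delta>0$ the map $b+\delta x$ is injective, and
$$\det(Db+\delta I)=\det(\operatorname{sym}Db+\delta I)+\tfrac14(\operatorname{curl}b)^2\ge\tfrac14(\operatorname{curl}b)^2 .$$
A change of variables gives $\frac14\int_D(\operatorname{curl}b)^2\le|K+\delta D|$, and we let $\delta\to0$. In general, apply this to the mollifications of $b$, use weak compactness in $L^2$, and exhaust $\Omega$. ∎

In any dimension, the pair $(y_i,y_j)$ is monotone on each plane parallel to the $(x_i,x_j)$-plane. Let $D\times D'\subset\Omega$ be a box, with $D$ in these two variables and $D'$ in the others. Applying Lemma 4.1 to the slices of mollifications gives
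$$\int_{D\times D'}F_{ij}^2\le4\,\operatorname{vol}(D')\,(\operatorname{osc}y_i)(\operatorname{osc}y_j), \tag{4.1}$$
where the oscillations are taken over the box.

**Theorem 4.2.** The closure defect of a stable equation of state belongs to $L^2_{\rm loc}$. The following are equivalent:

1. Maxwell's relations $\partial_iy_j=\partial_jy_i$ hold at almost every point of differentiability.
2. $d\mathcal L=0$ in distributions.
3. $y\in\partial U$ for a convex $U$, and $\int_\Gamma\mathcal L=\Delta U$ on all polygonal paths.

*Proof.* The first assertion is (4.1). The curls of the mollifications of $y$ converge almost everywhere to $F$. They also converge to the pointwise curl wherever $y$ is differentiable. Hence 1 and 2 are equivalent. Lemma 3.1(b) shows that 2 implies 3, and 3 implies 2 because $y=\nabla U$ almost everywhere. ∎

In particular, the defect cannot concentrate on a phase boundary. For $x=(T,-P)$ and a smooth coexistence curve, this says that the jumps satisfy the Clausius–Clapeyron relation $[S]\,dT=[V]\,dP$. That relation therefore follows from stability alone.

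## 5 The optimal correction for a simple system

### 5.1 Statement

A convex body is a compact convex set with non-empty interior. The bound of Lemma 4.1 turns out to be the only obstruction to prescribing the curl of a monotone map.

**Theorem 5.1.** Let $\Omega\subset\mathbb R^2$ be open and convex, let $K\subset\mathbb R^2$ be a convex body, and let $f\in L^1_{\rm loc}(\Omega)$. A monotone map $b:\Omega\to K$ with $\operatorname{curl}b=f$ exists if and only if
$$\boxed{\ \int_\Omega f^2\le4|K|.\ } \tag{5.1}$$
Consequently, a stable equation of state with defect $f$ has a correction with values in $K$ if and only if (5.1) holds.

The last sentence follows by applying the first part to $-f$. Taking $K$ to be a disc, the least possible value of $\sup|b|$ is $\|f\|_{L^2}/(2\sqrt\pi)$. Taking $K$ to be a rectangle, a correction that changes the temperature by at most $\delta T>0$ and the pressure by at most $\delta P>0$ exists exactly when
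$$\delta T\,\delta P\ \ge\ \frac1{16}\int_\Omega\left(\frac{\partial T}{\partial V}\Big|_S+\frac{\partial P}{\partial S}\Big|_V\right)^2dS\,dV. \tag{5.2}$$
In that case (3.2) gives a convex $U$ with
$$\Big|\int_\Gamma\mathcal L-\Delta U\Big|\le\delta T\int_\Gamma|dS|+\delta P\int_\Gamma|dV|$$
for every polygonal path. No derivative of $f$ enters these bounds.

### 5.2 Proof

Necessity is Lemma 4.1. For sufficiency, extend $f$ by zero to $\mathbb R^2$. Let
$$Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad h_K(p)=\max_{k\in K}k\cdot p .$$
Then $Q:Db=\operatorname{curl}b$, where $A:B=\sum A_{ij}B_{ij}$. Let $\mathcal M$ be the convex cone of smooth, compactly supported matrix fields
$$M=\sigma+\varphi Q,\qquad \sigma=\sigma^{\mathsf T}\ge0 .$$
Put $p_M=-\operatorname{div}M$, with the divergence taken row by row. Steps 1 and 2 prove that
$$2|K|^{1/2}\|\varphi\|_{L^2}\le\int h_K(p_M)\qquad(M\in\mathcal M). \tag{5.3}$$
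This inequality is modelled on Serre's compensated integrability for symmetric positive tensors [14]. Here it is the antisymmetric part that must be controlled.

**Step 1: Cancelling the divergence along rays.** Write $p=p_M$, and set $e(x)=p(x)/|p(x)|$ where $p\ne0$. Let $\rho$ be a non-negative mollifier supported in a disc of radius $\varepsilon$. Define
$$k_x(z)=\int_0^\infty\rho\big(z-x-s\,e(x)\big)\,ds,\qquad \tau(z)=\int_{\{p\ne0\}}|p(x)|\,e(x)\otimes e(x)\,k_x(z)\,dx .$$
The field $\tau$ is smooth, symmetric and positive semidefinite. Since
$$e(x)\cdot\nabla_zk_x(z)=\rho(z-x), \tag{5.4}$$
we have $\operatorname{div}\tau=\rho*p$. Hence $N=\rho*M+\tau$ is divergence-free. Its symmetric part is positive semidefinite, and its antisymmetric part is $(\rho*\varphi)Q$.

Choose an open disc $D$, centred at the origin, that contains the closed $\varepsilon$-neighbourhood of the support of $M$. Let $\nu$ be its outer normal. On $\partial D$ we have $N=\tau$, so
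$$N(z)\nu(z)=\int p(x)\,c(x,z)\,dx,\qquad c(x,z)=\big(e(x)\cdot\nu(z)\big)\,k_x(z).$$
If $k_x(z)>0$, then $z$ lies on a ray with direction $e(x)$ that starts inside $D$. Such a ray crosses $\partial D$ outwards, so $c\ge0$. By (5.4) and the divergence theorem, $\oint_{\partial D}c(x,z)\,ds(z)=1$. Sublinearity of $h_K$ now gives
$$\oint_{\partial D}h_K(N\nu)\,ds\le\int h_K(p)\,dx. \tag{5.5}$$

**Step 2: The isoperimetric inequality.** Fix $\delta>0$. The rows of $N+\delta I$ are divergence-free, so $N+\delta I=\operatorname{cof}Dv$ for a smooth map $v:\mathbb R^2\to\mathbb R^2$. In two dimensions $\operatorname{cof}A=QAQ^{\mathsf T}$, and therefore $\operatorname{sym}Dv\ge\delta I$. Thus $v$ is an orientation-preserving diffeomorphism onto its image. The smooth domain $E=v(D)$ has area
$$|E|=\int_D\det(N+\delta I)\ge\int(\rho*\varphi)^2,$$
and its oriented boundary element is $(N+\delta I)\nu\,ds$.

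Wulff's inequality [15, ch. 20] states that $\oint_{\partial E}h_K(\nu_E)\,ds\ge2|K|^{1/2}|E|^{1/2}$, where $\nu_E$ is the outer normal. Combining it with (5.5), we obtain
$$2|K|^{1/2}\|\rho*\varphi\|_{L^2}\le\int h_K(p)+\delta\oint_{\partial D}h_K(\nu)\,ds .$$
Letting $\delta\to0$ and then $\varepsilon\to0$ proves (5.3).

**Step 3: Separation.** By (5.1), (5.3) and the Cauchy–Schwarz inequality,
$$\int\varphi f\le\int h_K(p_M)\qquad(M\in\mathcal M). \tag{5.6}$$
Let $\mathcal B$ be the set of measurable maps $\mathbb R^2\to K$. It is convex and weak-$*$ compact in $L^\infty$. For $M\in\mathcal M$ define the weak-$*$ continuous affine functional
$$\ell_M(b)=\int b\cdot p_M-\int\varphi f .$$
Choosing $b(x)\in K$ measurably so as to maximise $b(x)\cdot p_M(x)$, we see from (5.6) that $\max_{\mathcal B}\ell_M\ge0$.

Given $M_1,\dots,M_r\in\mathcal M$, the image of $\mathcal B$ under $(\ell_{M_1},\dots,\ell_{M_r})$ is compact and convex. If it missed the non-negative orthant, separation would give numbers $t_j\ge0$ with $\sum t_j\ell_{M_j}<0$ on $\mathcal B$. This is impossible, because $\sum t_jM_j\in\mathcal M$. By the finite intersection property, some $b\in\mathcal B$ satisfies $\ell_M(b)\ge0$ for every $M\in\mathcal M$.

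**Step 4: Conclusion.** Testing with $M=\pm\varphi Q$ gives $\operatorname{curl}b=f$. Testing with $M=\sigma$ gives $\operatorname{sym}Db\ge0$. Lemma 3.1(a) supplies the monotone representative, which we restrict to $\Omega$. ∎

## 6 Multi-component systems

### 6.1 Statement

The rescaling $x_i\to x_i/l_i$, $y_i\to l_iy_i$ preserves both $\mathcal L$ and monotonicity. A bounded range of states can therefore be placed in the unit cube, after which $y$ and $F$ have the dimension of energy. Matrix norms below are operator norms.

**Theorem 6.1.** Let $\Omega\subset(0,1)^n$ be open and convex. Let $y\in L^1_{\rm loc}(\Omega;\mathbb R^n)$ have a bounded curl $F$, with $\|F(x)\|\le\Lambda$ almost everywhere. Then there is a monotone map $b$ on $\Omega$ with $\operatorname{curl}b=-F$ and
$$\boxed{\ |b_i|\le\frac{n\Lambda}{5},\qquad i=1,\dots,n.\ } \tag{6.1}$$
If $y$ is stable, then $y+b\in\partial U$ for a convex $U$, and for every polygonal path
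$$\Big|\int_\Gamma\mathcal L-\Delta U\Big|\le\frac{n\Lambda}5\sum_i\int_\Gamma|dx_i| .$$

### 6.2 The periodic problem

Let $\mathbb T=\mathbb R^n/2\mathbb Z^n$, and let $\langle\cdot\rangle$ denote the mean over $\mathbb T$. We use the following solvability theorem for the Monge–Ampère equation.

**(MA)** *Let $A_0$ be a smooth positive definite symmetric matrix field on $\mathbb T$, and let $g>0$ be smooth. Then there are a smooth function $u$ on $\mathbb T$ and a constant $c>0$ with $A_0+D^2u>0$ and $\det(A_0+D^2u)=cg$.*

This is a special case of Corollary 1 of Tosatti and Weinkove [16]. They prove that, on a compact Hermitian manifold $(X,\omega)$ and for smooth real $\psi$, the equation
$$(\omega+i\partial\bar\partial\phi)^n=e^{\psi+\kappa}\omega^n$$
has a unique solution $(\phi,\kappa)$ with $\phi$ smooth, $\kappa\in\mathbb R$, $\omega+i\partial\bar\partial\phi>0$ and $\sup\phi=0$. Apply this on $\mathbb C^n/(2\mathbb Z^n+i\mathbb Z^n)$, with the metric $A_0(\operatorname{Re}z)$ and $e^\psi=g/\det A_0$. By uniqueness, $\phi$ is invariant under imaginary translations, and $u=\phi/4$ gives (MA).

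**Lemma 6.2.** Let $a$ be a smooth vector field on $\mathbb T$. Write $Da=E+W$, with $E$ symmetric and $W$ antisymmetric, and suppose that $\|W\|\le w$ with $w>0$. Then there is a smooth function $u$ on $\mathbb T$ with
$$\tfrac45nw\,I+E+D^2u>0 .$$

The point is that no bound on $E$ is required. Steps 2 and 3 of the proof adapt a method from complex geometry, in which Lamari's duality lemma [17] is combined with a Monge–Ampère equation. It is due to Chiose [18], and the Cauchy–Schwarz estimate is that of Popovici [19].

*Proof.* Let $\lambda_*$ be the infimum of those $\lambda$ for which some smooth periodic $u$ satisfies
$$A:=\lambda I+E+D^2u>0. \tag{6.2}$$
Taking the mean of the trace shows that $\lambda_*\ge0$. We must prove that $\lambda_*<\frac45nw$, so we may assume $\lambda_*>0$.

**Step 1: Null Lagrangians.** Let $e_k$ denote the sum of the principal $k\times k$ minors of a matrix. Suppose that (6.2) holds. The matrix $A+W$ is $\lambda I$ plus the derivative of a periodic map, so $\langle\det(tI+A+W)\rangle=(t+\lambda)^n$ for all $t$. Hence
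$$\langle e_k(A+W)\rangle=\binom nk\lambda^k .$$
At any point, choose an orthonormal eigenbasis of $A$, with eigenvalues $\alpha_i>0$. Then
$$\det(tI+A+W)=\sum_{Z\subset\{1,\dots,n\}}\det W_Z\prod_{i\notin Z}(t+\alpha_i),$$
where $W_Z$ is the principal submatrix indexed by $Z$. Its determinant vanishes if $Z$ has odd size, and lies in $[0,w^k]$ if $Z$ has even size $k$. It follows that
$$e_k(A)\le e_k(A+W),\qquad \det(A+W)\le\det A+\sum_{k\ge2\text{ even}}w^ke_{n-k}(A).$$
Taking means and using $\binom nk\le n^k/k!$, we find
$$\langle e_{n-1}(A)\rangle\le n\lambda^{n-1},\qquad \lambda^n\Big(2-\cosh\frac{nw}{\lambda}\Big)\le\langle\det A\rangle. \tag{6.3}$$

**Step 2: A dual density.** Let $m(\cdot)$ be the least eigenvalue of a symmetric matrix. It is concave and 1-Lipschitz. Consider two convex subsets of $C(\mathbb T)$:
$$\{g:\ g\le m(E+D^2u)\text{ for some smooth }u\},\qquad \{g:\ g>-\lambda_*\}.$$
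They are disjoint by the definition of $\lambda_*$. The second is open and is preserved by adding non-negative functions. The Hahn–Banach theorem therefore gives a probability measure $\nu$ on $\mathbb T$ with
$$\int m(E+D^2u)\,d\nu\le-\lambda_*\qquad\text{for all smooth }u. \tag{6.4}$$

Let $\rho_\varepsilon$ be the heat kernel on $\mathbb T$, normalised to have mean one, and put $g_\varepsilon=\rho_\varepsilon*\nu$. This function is smooth and positive, with mean one. Let $\eta_\varepsilon=\sup\|\rho_\varepsilon*E-E\|$, which tends to zero with $\varepsilon$. Jensen's inequality gives
$$\rho_\varepsilon*m(E+D^2u)\le m\big(E+D^2(\rho_\varepsilon*u)\big)+\eta_\varepsilon .$$
Integrate against $\nu$ and apply (6.4) to $\rho_\varepsilon*u$. Since $\rho_\varepsilon$ is even, this yields
$$\langle g_\varepsilon\,m(E+D^2u)\rangle\le-\lambda_*+\eta_\varepsilon\qquad\text{for all smooth }u. \tag{6.5}$$

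**Step 3: Making the determinant small.** Fix $\lambda>\lambda_*$. Some $A_0=\lambda I+E+D^2u_0$ is positive definite. By (MA) there is then a field $A$ of the form (6.2) with $\det A=cg_\varepsilon$, so that $c=\langle\det A\rangle$. Since $\det A\le m(A)\,e_{n-1}(A)$, we have
$$\sqrt c\,g_\varepsilon=\sqrt{g_\varepsilon\det A}\le\sqrt{g_\varepsilon\,m(A)}\,\sqrt{e_{n-1}(A)} .$$
The Cauchy–Schwarz inequality, (6.5) and the first bound in (6.3) give
$$\langle\det A\rangle=c\le(\lambda-\lambda_*+\eta_\varepsilon)\,n\lambda^{n-1}. \tag{6.6}$$

**Step 4: Conclusion.** Insert (6.6) into the second bound in (6.3). Let $\varepsilon\to0$ and then $\lambda\downarrow\lambda_*$. We obtain $\cosh(nw/\lambda_*)\ge2$. As $\cosh(5/4)<2$, this proves $\lambda_*<\frac45nw$. ∎

### 6.3 Proof of Theorem 6.1

If $\Lambda=0$, take $b=0$. Otherwise put $\lambda=2n\Lambda/5$.

**Step 1: Periodic extension.** Choose compact convex sets $C_j\subset\Omega$ whose interiors increase to $\Omega$. Let $y^j$ be mollifications of $y$, smooth near $C_j$, at scales tending to zero. Their curls have norm at most $\Lambda$.

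Fold $\mathbb R^n$ onto $[0,1]^n$ by $x_i\mapsto\operatorname{dist}(x_i,2\mathbb Z)$, and compose with the nearest-point projection onto $C_j$. Mollify the resulting map with a radial kernel of radius $1/j$, and call the outcome $\pi_j$. It is smooth, 1-Lipschitz, periodic and even in each coordinate, and it takes values in $C_j$. It is the identity at points of $C_j$ whose distance from $\partial C_j$ exceeds $1/j$.

Define
$$a=-(D\pi_j)^{\mathsf T}\,(y^j\circ\pi_j),$$
so that $a\cdot dx$ is the pullback of $-y^j\cdot dx$. Then
$$\operatorname{curl}a=-(D\pi_j)^{\mathsf T}\big((\operatorname{curl}y^j)\circ\pi_j\big)D\pi_j$$
has norm at most $\Lambda$. Lemma 6.2, with $w=\Lambda/2$, gives a periodic $u$ such that $B=\lambda x+a+\nabla u$ has $\operatorname{sym}DB>0$.

**Step 2: The range of $B$.** The field $a$ is equivariant under the coordinate reflections. We may therefore average $u$ over these reflections without losing positivity. Then $B_i-\lambda x_i$ is odd and 2-periodic in $x_i$, so it vanishes at $x_i=0$ and at $x_i=1$. Since $\partial_iB_i>0$, we have $0\le B_i\le\lambda$ on the cube.

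**Step 3: The limit.** The maps $b^j=B-\frac\lambda2(1,\dots,1)$ are monotone and satisfy (6.1) on the cube. On any compact subset of $\Omega$, we have $\operatorname{curl}b^j=-\operatorname{curl}y^j$ for large $j$. A weak-$*$ limit $b$ thus satisfies (6.1), $\operatorname{sym}Db\ge0$ and $\operatorname{curl}b=-F$. Lemma 3.1(a) and (3.2) complete the proof. ∎

## 7 Closure versus path-independence

### 7.1 Approximate path-independence is not enough

One might expect that small cyclic integrals of $\mathcal L$, together with stability, already force $y$ to be near the gradient of a convex function. This is false. The geometry of our example, a row of slightly tilted segments, comes from the work of Brückerhoff and Juillet on martingale transport [20].

**Theorem 7.1.** For every integer $m\ge3$ there is a Lipschitz stable equation of state $y$ on $(-1,1)^2$ with the following properties.

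1. $\big|\oint_\Gamma\mathcal L\big|\le\frac2m\operatorname{length}(\Gamma)$ for every closed polygonal path.
2. $\|f\|_{L^p}^p=2^{p+2}m^{p-2}$, which tends to zero as $m\to\infty$ for $1\le p<2$.
3. $\|y-\nabla U\|_{L^\infty}\ge\frac14-\frac2m$ for every convex $U$.

*Proof.* Put $\theta=1/m$, and define
$$u=\frac{(x_2-\theta x_1)^2+(|x_2|-\theta^2)_+^2}{\theta^2}-\frac{x_1^2}2,\qquad \chi(x_2)=\frac2\theta\max\big(-\theta^2,\min(x_2,\theta^2)\big).$$
Set $y=\nabla u+(\chi,0)$.

**Step 1: Stability.** Evaluate the quadratic form of $Dy$ on a vector $(\alpha,\beta)$, and write $\gamma=\beta-\theta\alpha$. In the strip $|x_2|<\theta^2$ it equals
$$\frac{2\gamma^2}{\theta^2}-\alpha^2+\frac{2\alpha\beta}\theta=\Big(\alpha+\frac\gamma\theta\Big)^2+\frac{\gamma^2}{\theta^2}\ge0 .$$
Outside the strip it equals
$$\frac{2(\gamma^2+\beta^2)}{\theta^2}-\alpha^2\ge\frac{(\beta-\gamma)^2}{\theta^2}-\alpha^2=0 .$$
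So $y$ is monotone.

**Step 2: The defect.** Property 1 follows from $|\chi|\le2\theta$. The defect $f=-\chi'$ equals $-2/\theta$ on a strip of area $4\theta^2$ and vanishes elsewhere. This gives property 2.

**Step 3: Distance from convex potentials.** Let $U$ be convex with $\|y-\nabla U\|_\infty$ finite. The function $g=U-u$ has Lipschitz constant $l\le\|y-\nabla U\|_\infty+2\theta$.

Take $s=j\theta$ with $j$ an integer and $|j|\le m-2$. On the segment with endpoints $(s,0)\pm(\theta,\theta^2)$, the first term of $u$ is constant. The second difference of $u$ there is therefore $-\theta^2$, and that of $g$ is at least $\theta^2$. Moving both endpoints vertically to the axis gives
$$g(s+\theta,0)+g(s-\theta,0)-2g(s,0)\ge\theta^2(1-2l).$$
The sum of the left sides over $j$ telescopes and is at most $2l\theta$. Hence $2l\ge(2-3/m)(1-2l)$. Since $2-3/m\ge1$, this forces $l\ge1/4$, which proves property 3. ∎

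Thus a stable equation of state can be arbitrarily close to a gradient while staying a fixed distance from all convex gradients. The norm in Theorem 5.1 detects the obstruction, since $\|f\|_{L^2}=4$ for every $m$. Property 2 shows that no exponent $p<2$ can replace it, even if the correction is not required to be monotone.

### 7.2 The planar constant

The constant in (5.1) also cannot be improved by giving up monotonicity of $b$ or convexity of $U$. Translate $K$ so that the origin is an interior point. Let $\Omega$ be the interior of $Q^{-1}K$, and take the stable equation of state $y=-sQx$ with $s>0$. Then $\int f^2=4s^2|K|$.

Suppose that $b$ is any measurable $K$-valued field for which $y+b$ is a gradient, so that $\operatorname{curl}b=2s$. For $0<r<1$, apply Green's theorem on $r\Omega$ to a sufficiently fine mollification of $b$. The unit tangent of $\partial(r\Omega)$ is $Q\nu$, which is the outer normal of $rK$ at the rotated point. Therefore
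$$2sr^2|K|\le\oint_{\partial(rK)}h_K(\nu)\,ds=2r|K| .$$
Letting $r\to1$ gives $s\le1$, which is (5.1).

### 7.3 The exponent for three or more pairs

For $n\ge3$, no $L^p$ norm with $p<\infty$ can replace the supremum norm in Theorem 6.1. Let $\eta$ be smooth and supported in $(-1,1)$, with $0\le\eta\le1$ and $\eta=1$ on $(-\frac12,\frac12)$. On $(0,1)^n$, take $y=Cx+a$ with $C=1+\sup|\eta'|$, where the only non-zero component of $a$ is
$$a_2=\delta\sin\frac{x_1}\delta\;\eta\Big(\frac{x_3-1/2}\delta\Big).$$
Since $\|Da\|\le C$, this equation of state is stable. Its defect is uniformly bounded and is supported in a slab of width $2\delta$. Hence $\|F\|_{L^p}=O(\delta^{1/p})$.

On the slab $|x_3-\frac12|<\delta/2$, however, $F_{12}=\cos(x_1/\delta)$. Suppose that a correction satisfies $|b_i|\le\beta$ for all $i$. Applying (4.1) to $b$ on this slab gives
$$16\beta^2\ge\int_0^1\cos^2(x_1/\delta)\,dx_1\longrightarrow\tfrac12 .$$
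So $\beta\ge1/6$ for all small $\delta$, although $\|F\|_{L^p}\to0$.

## 8 Concluding summary

**Exact closure.** The ideal-gas 1-form of [5] has the non-zero defect (2.1). The form $\Theta$ generates the isothermal and adiabatic flows of any smooth simple system, and it is closed on shell precisely when Maxwell's relations hold. Its restriction $\mathcal L$ extends to all stable equations of state. There, Maxwell's relations almost everywhere already give a convex potential.

**Approximate closure.** For a simple system, the $L^2$ norm of $d\mathcal L$ determines exactly which convex bodies can contain a correction. This gives the trade-off (5.2) between temperature and pressure. For any number of conjugate pairs, the correction is bounded linearly by $\|d\mathcal L\|_\infty$, whatever the regularity of the equation of state.

**The role of path-independence.** Exact closure and exact path-independence are equivalent, but their approximate versions are not. A small closure defect in the above norms guarantees a nearby convex fundamental relation. Small cyclic integrals do not.

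**Limitations and outlook.** The existence proofs use duality and do not give formulas for the correction. We have not determined the best dependence on $n$ in (6.1). For $n\ge3$, the optimality of the exponent is proved for monotone corrections, and a weaker norm might suffice if one asks only for a nearby convex potential. An exact criterion like (5.1) for three or more conjugate pairs remains to be found.
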